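\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb A}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\GL}{{\rm GL}}\newcommand{\PGL}{{\rm PGL}}\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}\newcommand{\U}{{\rm U}}\newcommand{\SO}{{\rm SO}}\newcommand{\Sp}{{\rm Sp}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Os}{O^{\rm st}}\newcommand{\Speh}{\operatorname{Speh}}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{An endoscopic lifting construction of CAP forms on simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which simply connected simple groups over a number field have non-trivial CAP forms. All of them do, except $\SL_n$ and the groups $\SL_1(D)$ and $\SU_1(D)$ of a division algebra of prime degree. Outside type $A$ we prove more: every congruence locally symmetric space of positive dimension, compact or not, has a congruence cover with infinitely many CAP Hecke--Maass cusp forms. These forms violate the Ramanujan bound at almost all places. The construction is uniform in the group and in its inner form. It lifts automorphic forms that are constant along a factor of type $A_1$ of the endoscopic group attached to the highest root of the dual group.
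\end{abstract}

\tableofcontents

\section{Introduction}
Kurokawa \cite{Ku} and Howe and Piatetski-Shapiro \cite{HPS} found that cusp forms on groups other than $\GL_n$ can be non-tempered. Piatetski-Shapiro \cite{PS} explained such examples by the fact that they have the Hecke eigenvalues of an Eisenstein series. Let $G$ be a reductive group over a number field $F$, with quasi-split inner form $G^*$. A cuspidal representation of $G(\A)$ is called \emph{CAP} if almost all of its Satake parameters are those of a representation induced from a cuspidal representation of a proper Levi subgroup of $G^*$. Many families are known. For classical groups see Rogawski \cite{Ro}, Ikeda \cite{Ik} and Yamana \cite{Ya}. For $G_2$, triality $D_4$ and the Hermitian form of $E_7$ see Rallis--Schiffmann \cite{RS}, Gan--Gurevich--Jiang \cite{GGJ}, Gan--Savin \cite{GS} and Kim--Yamauchi \cite{KY}.

Real analytic examples on hyperbolic manifolds were constructed by Pitale \cite{Pi}, Muto--Narita--Pitale \cite{MNP} and Li--Narita--Pitale \cite{LNP}. Our starting point is the paper \cite{NPW} of Narita, Pitale and Wagh. For each definite quaternion algebra over $\mathbb Q$, it lifts Maass forms to CAP forms of a fixed level on the associated non-quasi-split group ${\rm O}(1,5)$. Such explicit lifts need a dual pair or a Fourier expansion, and a general group offers neither. Arthur's conjectures \cite{Ar1} nevertheless predict that the phenomenon is nearly universal. We prove that it is.

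We now state the results. Let $\beta$ be the highest root of the dual group $\hat G$ and let $\alpha$ be its coroot. Let $M$ be the Levi subgroup of $G^*$ whose dual group is the centralizer of $\alpha(\C^\times)$. For a finite place $y$ we write $q_y$ for the size of the residue field and $c(\cdot)$ for Satake parameters.

\begin{theorem}\label{main1}
Let $G$ be an absolutely simple adjoint group over $F$, not of type $A$. Let $K_\infty$ be a maximal compact subgroup of $G(F\otimes\R)$, and let $\Sigma$ be a finite set of finite places at which $G$ is unramified. There are a finite set $S$ of places disjoint from $\Sigma$, a compact open subgroup $K_f\subset G(\A_f)$ hyperspecial outside $S$, and a cuspidal representation $\pi$ of $G(\A)$ with the following properties.
\begin{enumerate}
\item $\pi$ has a non-zero vector fixed by $K_\infty K_f$.
\item $\pi$ is CAP. More precisely, there is a unitary cuspidal representation $\sigma$ of $M(\A)$ such that $c(\pi_y)=\alpha(q_y^{1/2})\,c(\sigma_y)$ for all $y\notin S$.
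\item $\pi_y$ is non-tempered for every $y\notin S$, and is supercuspidal at some place of $S$.
\end{enumerate}
If $G(F\otimes\R)$ is not compact, there are infinitely many such $\pi$ for the same $S$ and $K_f$.
\end{theorem}

\begin{theorem}\label{main2}
Let $G$ be a simply connected, absolutely almost simple group over $F$. Then $G$ has a non-trivial CAP representation if and only if it is none of the following:
\begin{enumerate}
\item the split group $\SL_n$;
\item $\SL_1(D)$, for a central division algebra $D$ of prime degree;
\item $\SU_1(D)$, for a division algebra $D$ of prime degree with a unitary involution.
\end{enumerate}
\end{theorem}

For the three excluded families, the proof shows that the Ramanujan conjecture for $\GL_n$ would make every non-trivial cuspidal representation tempered at almost all places. Theorem \ref{main1} covers all arithmetic commensurability classes in $\SO(1,n)$ for $n=4$ and $n\ge6$, including those of triality type, and all those in $\Sp(1,n)$ and $F_4^{-20}$. In these rank one cases all but finitely many of our forms are tempered at infinity, because their Laplace eigenvalues tend to infinity. Unlike \cite{NPW}, we obtain no formula for Fourier coefficients, and we do not prescribe $\sigma$.

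The method differs from that of the explicit lifts. Let $H$ be the endoscopic group defined by $\alpha(-1)$. It has a normal subgroup $H_1$ of type $A_1$, and we lift the forms on $H$ that are constant along $H_1$. For $\U(3)$ this is the origin of Rogawski's non-tempered packets \cite{Ro}. In general nothing is known about the stable part of the trace formula of $G$, so non-cancellation results such as those of \cite{GST} do not suffice. We use three auxiliary places instead. At a place $w$, a standard choice of orbital integrals removes all endoscopic groups other than $H$. At a place $v$, we construct a supercusp form whose transfer survives integration over $H_1$. This adapts the Fourier transform construction of Beuzart-Plessis \cite{BP} to a \emph{singular} element with compact centralizer. At a place $u$, Casselman's character formula separates the forms constant along $H_1$ from all other forms that could have the same lift. Theorem \ref{main1} needs only the Deligne--Kazhdan trace formula and ordinary endoscopic transfer. The endoscopic classification enters only in Section \ref{typeA}, for unitary groups over division algebras.

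Section \ref{prelim} introduces $H$ and recalls the trace formula. Sections \ref{arch}, \ref{cusp} and \ref{hecke} construct the test functions at infinity, at $v$ and at $u$. Section \ref{nonvan} shows that the lift is non-zero. Section \ref{CAP} computes its Satake parameters and completes both proofs.

\section{Preliminaries}\label{prelim}
Until Section \ref{typeA}, the group $G$ is adjoint and absolutely simple. Either it is not of type $A$, or it is the projective unitary group of a Hermitian space of dimension $n\geq3$ over a quadratic field extension of $F$. We call the latter the \emph{unitary case}, and take $\Sigma$ empty there. We count $B_2=C_2$ as type $B$. The Galois groups of $F$ and $F_y$ are $\Gamma$ and $\Gamma_y$, and $G_y=G(F_y)$.

\subsection{The endoscopic group}\label{endo}
The group $\hat G$ is simply connected. Fix a $\Gamma$-stable pinning, and let $W$ be the Weyl group and $Z$ the centre. We also regard $\alpha$ as a short root of $G$ with coroot $\beta$. Put
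\[s=\alpha(-1).\]
The roots of $\hat G$ other than $\pm\beta$ pair with $\alpha$ to $0$ or $\pm1$, and the value $1$ occurs. So $s$ is not central. Its centralizer $\hat H$ is connected, with root system $\{\pm\beta\}\cup\beta^\perp$. The Weyl group $W_H$ is the stabilizer in $W$ of $s$, and also of $\{\pm\beta\}$.

The centralizer $\hat H\rtimes W_F$ of $s$ in ${}^LG$ defines an elliptic endoscopic group $H$. It is the image of an $L$-embedding $\xi:{}^LH\to{}^LG$ that is bounded on $W_F$. Outside type $A_{2k}$ the group $\Gamma$ preserves a pinning of $\hat H$, and $\xi$ is the inclusion. In type $A_{2k}$ the centre of $\hat H$ is a torus, and $\xi$ exists by \cite[Lemma 4]{La1}.

Let $I$ be the set of $z\in Z^\Gamma$ such that $sz$ is $W$-conjugate to $s$. For $z\in I$ we have $z^2=1$ and $sz=\alpha_z(-1)$, where $\alpha_z$ is the coroot of a positive long root $\beta_z$. This root is unique. Otherwise half the difference of two such coroots would be a non-zero vector of the coroot lattice, shorter than every coroot. Hence $\Gamma$ fixes $\beta_z$. Since $\hat H$ is also the centralizer of $sz$, the pair $\pm\beta_z$ is a component of its root system. Therefore $H$ has a normal $F$-subgroup $H_z$ of type $A_1$, with root $\alpha_z$ and coroot $\beta_z$.

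Let $M_z$ be the centralizer of $\beta_z$ in $H$, and let $N_z$ be the root group of $\alpha_z$. Then $\xi$ maps ${}^LM_z$ onto the centralizer of $\alpha_z(\C^\times)$ in ${}^LG$, which is conjugate to ${}^LM$.

In type $B$ we have $H=\PGL_2\times\SO_{2r-1}$, where $r$ is the rank. In all other types $\beta_z$ is a primitive weight, so $H_z\simeq\SL_2$. Outside the unitary case $H/H_z$ is adjoint, since its dual is the derived group of $\hat M_z$. In the unitary case $I=\{1\}$ unless $n=4$, and then $H/H_z\simeq\PGL_2\times\U(1)$. Thus for $z'\ne z$ the image of $H_{z'}$ in $H/H_z$ is always a direct factor $\PGL_2$.

\subsection{An inner form and its quotients}
Choose distinct finite places $u,v,w\notin\Sigma$ at which $G$ is unramified and
\begin{equation}\label{suit}
Z^{\Gamma_y}=Z^\Gamma,\qquad Z(\hat H)^{\Gamma_y}\text{ is finite}.
\end{equation}
It suffices that the Frobenius have maximal order in the image of $\Gamma$ in the automorphism group of the Dynkin diagram. So such places exist by Chebotarev's theorem.

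Let $B$ be the quaternion algebra ramified exactly at $v$ and $w$. Let $H'$ be the inner form of $H$ obtained by twisting every $H_z$ by $B$. We identify $H'_y$ with $H_y$ for $y\neq v,w$. Write $\tilde H_z=\SL_1(B)$ for the simply connected cover of the twisted factor $H'_z$, and put $\bar H_z=H'/H'_z$. For $R=F,F_y,\A$ let
\[Q_z(R)=H'(R)/\operatorname{im}\tilde H_z(R)=C(R)\times\bar H_z(R).\]
Here $C(R)=R^\times/R^{\times2}$ in type $B$, and $C(R)=1$ otherwise. The equality holds because $B$ splits at infinity, so that its reduced norm is surjective. Conjugacy and stable conjugacy in $Q_z$ leave the first coordinate fixed. The group $Q_z$ has weak approximation, since $\bar H_z$ is adjoint or is an inner form of a group split by a quadratic extension \cite{Sa}.

We write $O_\gamma$ and $\Os_\gamma$ for orbital and stable orbital integrals at strongly regular elements. For $\phi\in C_c^\infty(H'_y)$ define a function on $Q_z(F_y)$ by
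\[\phi^{(z)}(h)=\int_{\tilde H_z(F_y)}\phi(hx)\,dx.\]
Stable class functions on $Q_z(F_y)$ pull back to stable class functions on $H'_y$. Hence $\Os_\delta(\phi^{(z)})$ depends only on the stable orbital integrals of $\phi$ above a neighbourhood of $\delta$.

\subsection{Endoscopic transfer}
Let $\gamma\in G_y$ be strongly regular, with centralizer $T$. The stable classes of $H_y$ above $\gamma$ correspond to the $\Gamma_y$-fixed elements $\kappa$ of the orbit $Ws\subset\hat T$. A transfer $f^H$ of $f$ is a function whose stable orbital integral at such a class is the transfer factor of \cite{LS1} times the $\kappa$-orbital integral $O^\kappa_\gamma(f)$. At classes that do not come from $G_y$ it is required to be zero. Transfers exist \cite{Sh,Bo,Wa1,Wa2,Ng}. At every unramified place, the map $\xi^*$ of spherical Hecke algebras is a transfer \cite{Ha,Wa2,Ng}. A function on $H'_y$ \emph{matches} $f$ if it has the same stable orbital integrals as $f^H$.

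For finite $y$, the classes in the stable class of $\gamma$ are indexed by a finite group $\mathfrak D_G(T)$, dual to $\hat T^{\Gamma_y}/(\hat T^{\Gamma_y})^\circ Z^{\Gamma_y}$. Anisotropic maximal tori exist when the centre is anisotropic, and they transfer to every inner form \cite[\S10]{Ko}.

\begin{lemma}\label{fibre}
Let $y\in\{u,v,w\}$, and let $\alpha'\in W\alpha$ be a root of $T$ such that $\Gamma_y$ preserves $\{\pm\alpha'\}$. The classes above $\gamma$ with $\kappa\in\alpha'(-1)Z^{\Gamma_y}$ are indexed by $z\in I$. In the class indexed by $z$, the root $\alpha'$ becomes $\pm\alpha_z$.
\end{lemma}
\begin{proof}
By \eqref{suit}, these $\kappa$ are the elements $\alpha'(-1)z$ with $z\in I$. An identification of tori that carries $\kappa$ to $s$ carries $\alpha'(-1)$ to $sz$. Now use the uniqueness of $\beta_z$.
\end{proof}

\subsection{The simple trace formula}
A \emph{supercusp form} is a function $f\in C_c^\infty$ such that $\int_Nf(xn)\,dn=0$ for all $x$ and all unipotent radicals $N$ of proper parabolic subgroups. Let $\mathbf G$ be connected reductive over $F$, with centre anisotropic at $v$ and $w$. Suppose that $f_v$ is a supercusp form, and that $f_w$ is supported on strongly regular elements with compact centralizer. Then $R(f)$ is of trace class on $L^2(\mathbf G(F)\backslash\mathbf G(\A))$, it has cuspidal image, and
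\begin{equation}\label{STF}
\tr R(f)=c_{\mathbf G}\sum_\gamma\sum_\kappa O^\kappa_\gamma(f),\qquad c_{\mathbf G}>0 .
\end{equation}
Here $\gamma$ runs over the strongly regular stable classes of $\mathbf G^*(F)$ whose centralizer $T_\gamma$ is anisotropic at $w$. The element $\kappa$ runs over those elements of $(\hat T_\gamma/Z(\hat{\mathbf G}))^\Gamma$ whose class in $H^1(F,Z(\hat{\mathbf G}))$ is locally trivial. This is the Deligne--Kazhdan formula \cite[\S4.9]{He}, combined with Langlands' stabilization \cite[Ch.~VIII]{La2}, \cite[\S6.4]{KS}.

Since $T_\gamma$ is anisotropic at $w$, each $\kappa$ is determined by the character of $\mathfrak D_{\mathbf G}(T_{\gamma,w})$ that it defines. So if the orbital integrals of $f_w$ are constant on stable classes, only $\kappa=1$ contributes.

\section{Spherical functions at infinity}\label{arch}
In this section $y$ is archimedean and $G$ is not of type $A$. Let $\mathcal S_R$ be the space of smooth bi-$K_y$-invariant functions on $G_y$ with compact support in the open ball of radius $R>0$. Put $\ell_\delta(f)=\Os_\delta((f^H)^{(1)})$.

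\begin{lemma}\label{sph}
There are a Levi subgroup $L$ of $G$ over $F_y$, proper if $G_y$ is not compact, and a Levi subgroup $L_H\supset H_1$ of $H$ that is an elliptic endoscopic group of $L$, with the following property. For some strongly regular $\delta$ in the image of $L_H(F_y)$, the functional $\ell_\delta$ is non-zero on $\mathcal S_R$.
\end{lemma}
\begin{proof}
We may replace $(\alpha,\beta,s)$ by a $W$-conjugate, as this gives an isomorphic endoscopic datum. We shall find $L$ and a finite-dimensional representation $\theta$ of $L_H(F_y)$, trivial on $\tilde H_1(F_y)$, whose character is stable and transfers to a non-zero multiple of the trivial character of $L(F_y)$.

Suppose that $G_y$ is quasi-split. As $G$ is not of type $A$, there is a short simple root fixed by $\Gamma_y$. Take it as $\alpha$, and let $L$ be the Levi subgroup with roots $\pm\alpha$. Then $s$ is central in $\hat L$ and $L_H=L$. The transfer from $L$ to $L_H$ is multiplication by a constant and a character, so a character $\theta$ will do.

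Otherwise $y$ is real, and we take $L$ minimal. It has a simple root that is short in $G$. This is automatic in the simply laced case. For the non-split forms of types $B$, $C$, $F_4$ and $G_2$ it is read off from the Satake diagram. Take this root as $\alpha$. The trivial representation of $L(\R)$ is square integrable modulo the centre. Its parameter $\varphi$ has infinitesimal character $\rho_L$, maps $\C^\times$ into the maximal torus, and maps $j$ to an element acting by $-1$ on the roots of $\hat L$. So $\varphi$ centralizes $s$. It therefore comes from a discrete parameter $\varphi_H$ of the endoscopic group $L_H$ of $L$ defined by $s$, and $L_H$ is a Levi subgroup of $H$.

By \cite{Sh}, the stable character of $\varphi_H$ transfers to a non-zero multiple of the trivial character. Only the elliptic torus of $L_H$ transfers to $L$. On that torus the stable character is, up to sign, the character of a finite-dimensional representation $\theta$ with infinitesimal character $\rho_L$. Since $\langle\rho_L,\beta\rangle=1$, this $\theta$ is trivial on $\tilde H_1(\R)$.

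Transfer commutes with parabolic induction. In both cases we obtain
\[\tr\Ind_{L_H}^H(\theta)(f^H)=c\,\tr\Ind_L^G(1)(f),\qquad c\neq0.\]
The right side is non-zero for every non-zero $f\geq0$ in $\mathcal S_R$. The character on the left is a stable function on $Q_1(F_y)$, supported on the classes that meet the image of $L_H(F_y)$. The lemma follows.
\end{proof}

\begin{lemma}\label{casimir}
Suppose that $G_y$ is not compact, and let $\Omega$ be its Casimir operator. Let $\delta$ be conjugate into the image of $L_H(F_y)$, with $\ell_\delta\ne0$ on $\mathcal S_R$. Then for every non-zero polynomial $p$ there is $f\in\mathcal S_R$ with $\ell_\delta(p(\Omega)f)\neq0$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the Lie algebra of the split part of an Iwasawa decomposition. The Abel transform identifies $\mathcal S_R$ with the Weyl-invariant test functions on the ball of radius $R$ in $\mathfrak a$ \cite{Ga}. It turns $\Omega$ into the Laplacian plus a constant. So $\ell_\delta$ becomes a non-zero Weyl-invariant distribution on this ball.

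All lifts of $\delta$ to $L_H(F_y)$ have the same image $x$ in $\mathfrak a_{L_H}=\mathfrak a_L$. By descent, $\ell_\delta(f)$ depends only on the constant term $f_L$ above a neighbourhood of $x$. Hence our distribution is supported on the Weyl translates of the fibre of $\mathfrak a\to\mathfrak a_L$ over $x$. As $\mathfrak a_L\neq0$, this set is nowhere dense. If the elliptic operator $p(\Omega)$ killed the distribution, it would be real analytic, and therefore zero.
\end{proof}

\section{The cuspidality of the lifts}\label{cusp}
We now construct the test function that forces the lifts to be cuspidal.

\begin{proposition}\label{super}
There are supercusp forms $f_v$ on $G_v$ and $f'_v$ on $H'_v$ such that
\begin{enumerate}
\item $f'_v$ matches $f_v$;
\item $f_v'^{(1)}$ has a non-zero stable orbital integral;
\item for $z\neq z'$, the integral of $f'_v$ over every coset of $\tilde H_z(F_v)\times\tilde H_{z'}(F_v)$ is zero.
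\end{enumerate}
\end{proposition}
\begin{proof}
Let $\g$ and $\h'$ be the Lie algebras of $G_v$ and $H'_v$. Let $\h_z\subset\h'$ be the Lie algebra of $H'_z$. Compact tori are given mass one.

\emph{Step 1: a singular element.} By \eqref{suit}, $H$ has an anisotropic maximal torus $T$ over $F_v$. Embed it in $G$. Choose $X\in\operatorname{Lie}T$ on which $\pm\alpha$ are the only roots that vanish. Its centralizer $G_X$ has roots $\pm\alpha$ and anisotropic centre. For $e\in\mathfrak D_G(T)$, the centralizer of the corresponding stable conjugate of $X$ is the twist of $G_X$ by the image of $e$ in $H^1(F_v,(G_X)_{\rm ad})=\{\pm1\}$. This image is $\langle e,\alpha(-1)\rangle$. Both signs occur, because $\alpha(-1)\notin Z$. So we may assume that $G_X$ is anisotropic.

Let $\mathcal V$ be a small compact open neighbourhood of the image of $X$ in the adjoint quotient of $\g$. By Harish-Chandra descent, its preimage in $\g$ is a disjoint union of invariant open sets, one for each conjugacy class in the stable class of $X$. Let $\mathcal X$ be the union of those that belong to classes with anisotropic centralizer. For $z\in I$, let $X_z\in\h'$ be an element above $X$ on which $\alpha_z$ vanishes. The map from the adjoint quotient of $\h'$ to that of $\g$ is \'etale at $X_z$. Let $\mathcal X_z\subset\h'$ be the preimage of the copy of $\mathcal V$ around $X_z$. The centralizer of every stable conjugate of $X_z$ is anisotropic, because $B$ ramifies at $v$.

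The group $G_v$ acts properly and cocompactly on $\mathcal X$, and $H'_v$ does so on each $\mathcal X_z$. So there are non-negative functions $\phi\in C_c^\infty(\mathcal X)$ and $\phi_z\in C_c^\infty(\mathcal X_z)$ whose orbital integrals are identically $1$ on $\mathcal X$ and $\mathcal X_z$ respectively.

\emph{Step 2: matching.} Let $Y\in\mathcal X$ be regular, with centralizer $T_Y$. Let $\pm\alpha_Y$ be the roots that are close to $0$ on $Y$. By the computation in Step 1, the orbital integrals of $\phi$ on the stable class of $Y$ form the characteristic function of the kernel of $\alpha_Y(-1)$ in $\mathfrak D_G(T_Y)$. For non-central $\kappa$, it follows that
\[O^\kappa_Y(\phi)=\begin{cases}\frac12|\mathfrak D_G(T_Y)|&\text{if }\kappa\in\alpha_Y(-1)Z^{\Gamma_v},\\0&\text{otherwise.}\end{cases}\]
By Lemma \ref{fibre}, the transfer of $\phi$ has non-zero stable orbital integrals exactly on the regular classes of the sets $\mathcal X_z$.

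The elements $X$ and $X_z$ have centralizers with the same roots. So the transfer factor is a non-zero constant near $(X_z,X)$, by \cite[\S2.4]{LS2}. The stable orbital integral of $\phi_z$ is $|\mathfrak D_{H'}(T_Y)|$, and
\[|\mathfrak D_G(T_Y)|/|\mathfrak D_{H'}(T_Y)|=[Z(\hat H)^{\Gamma_v}:Z^{\Gamma_v}]\]
is independent of $Y$. Therefore, for small $\mathcal V$, the function $\phi'=\sum_zc_z\phi_z$ matches $\phi$ for suitable constants $c_z\ne0$.

\emph{Step 3: Fourier transform.} For compatible invariant bilinear forms, endoscopic transfer on Lie algebras commutes with the Fourier transform up to a non-zero constant \cite[\S1]{Wa1}, \cite{Wa2,Ng}. Apply this to $(G,H)$ and to $(H',H)$. We find that a non-zero multiple $c\,\hat\phi'$ matches $\hat\phi$. For small $t\in F_v^\times$ put
\[f_v(\exp Y)=\hat\phi(t^{-2}Y),\qquad f'_v(\exp Y)=c_t\,\hat\phi'(t^{-2}Y),\]
and extend by zero. Lie algebra transfer factors are homogeneous under $F_v^{\times2}$, and near the identity they agree with those of the group \cite[\S2.3]{Wa1}. So (1) holds for a suitable $c_t\neq0$.

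The elements of $\mathcal X$ and $\mathcal X_z$ are semisimple with anisotropic centralizer. Hence they lie in no proper parabolic subalgebra $\mathfrak p$. As the nilradical of $\mathfrak p$ is $\mathfrak p^\perp$, the functions $\hat\phi$ and $\hat\phi'$ integrate to zero over every coset of every nilradical. By \cite[assertion (5)]{BP}, the functions $f_v$ and $f'_v$ are then supercusp forms for small $t$.

Finally, integrating $\hat\phi'$ over $\h_z$ gives the Fourier transform of the restriction of $\phi'$ to $\h_z^\perp$. The root $\alpha_z$ vanishes on $\h_z^\perp$ and does not vanish on $\mathcal X_{z'}$ for $z'\neq z$. Hence $\phi'$ is zero on $\h_z^\perp\cap\h_{z'}^\perp$, which gives (3). For the same reason $\phi'=c_1\phi_1$ on $\h_1^\perp$. There $\phi_1$ is non-negative, and it is non-zero because $X_1\in\h_1^\perp$. So this restriction has a non-zero stable orbital integral. The Fourier transform preserves the space of functions with vanishing stable orbital integrals \cite[Cor.~1.6]{Wa1}. This gives (2).
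\end{proof}

\section{Hecke operators at the place $u$}\label{hecke}
The next functions single out the representations that are trivial on some $\tilde H_z$. Put $q=q_u$.

\begin{proposition}\label{sep}
For $n\geq1$ there are functions $f_{u,n}$ on $G_u$ and $f'_{z,n}$ on $H_u$, $z\in I$, such that $\sum_zf'_{z,n}$ matches $f_{u,n}$. There are also compact open subgroups $K_u\subset G_u$ and $K'_u\subset H_u$, numbers $\lambda_z$ of modulus one and a constant $A$, all independent of $n$, with the following properties.
\begin{enumerate}
\item If $\tr\pi(f_{u,n})\neq0$, then $\pi^{K_u}\ne0$.
\item For every irreducible unitary $\tau$ we have $q^{-n}|\tr\tau(f'_{z,n})|\leq A\dim\tau^{K'_u}$. The left side tends to $0$ as $n\to\infty$, unless $\tau$ is trivial on $\tilde H_z(F_u)$.
\item The stable orbital integrals of $(q\lambda_z)^{-n}f_{z,n}'^{(z)}$ are independent of $n$ and are not all zero.
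\end{enumerate}
\end{proposition}
\begin{proof}
Let $\varpi$ be a uniformizer, and put $a=\beta(\varpi)$ and $a_z=\beta_z(\varpi)$. Let $T$ be an elliptic maximal torus of $M$ over $F_u$. By \eqref{suit} we have $(\hat T^{\Gamma_u})^\circ=\alpha(\C^\times)$. Let $U$ be a small compact open set of strongly $M$-regular elements in the maximal compact subgroup of $T(F_u)$. The elements of $a^nU$ are strongly $G$-regular. Choose $f_{u,n}$ so that its normalized orbital integral $|D_G|^{1/2}O_\gamma$ is $1$ on the stable classes meeting $a^nU$, and $0$ elsewhere.

Then $O^\kappa(f_{u,n})=0$ unless $\kappa=\alpha(x)z$ with $x\in\C^\times$ and $z\in Z^{\Gamma_u}$. If also $\kappa\in Ws$, then $x^2=1$, since some root takes the value $x$ at $\kappa$. Moreover $x\ne1$, since $\kappa$ is not central. So Lemma \ref{fibre} applies. The transfer lives on the stable classes of sets $a_z^nU_z\subset M_z(F_u)$, $z\in I$, where $U_z$ is a copy of $U$.

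The roots of $G$ outside $H$ are non-trivial on the split torus $\beta(\mathbb G_m)$. They are therefore asymmetric, and we can use trivial $\chi$-data for them. By its definition \cite[\S3]{LS1}, the transfer factor without its discriminant term is then a constant times a unitary character of $T(F_u)$. Shrink $U$ so that these characters are constant on it. We can now take for $f'_{z,n}$ a function with normalized orbital integral $b_z\lambda_z^n$ on the stable classes meeting $a_z^nU_z$, and $0$ elsewhere. Here $b_z\ne0$ and $|\lambda_z|=1$. Assertion (3) follows from the Weyl integration formula, because $a_z$ maps to $1$ in $Q_z(F_u)$ and $|D_H(a_z^nt)|^{1/2}=q^n|D_{M_z}(t)|^{1/2}$.

Let $\tau_N$ be the normalized Jacquet module along $N_z$. Casselman's character formula \cite{Ca} gives
\[\tr\tau(f'_{z,n})=\lambda_z^n\tr\big(\tau_N(a_z)^n\,\tau_N(\eta_z)\big),\]
where $\eta_z\in C_c^\infty(M_z(F_u))$ is independent of $n$ and supported on compact elements. The same formula on $G_u$, together with Jacquet's lemma, proves (1).

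Decompose $\tau_N$ into generalized eigenspaces $V_\chi$ for the central element $a_z$. Then
\[\tr\tau(f'_{z,n})=\lambda_z^n\sum_\chi\chi^n\tr(\eta_z|V_\chi).\]
The function $\eta_z$ is a finite sum of functions supported on compact open subgroups. Hence, if $K'_u$ is small and has an Iwahori factorization, $\sum_\chi|\tr(\eta_z|V_\chi)|\le A\dim\tau^{K'_u}$. The numbers $q^{-1}\chi$ are the exponents of the matrix coefficients of $\tau$ along $a_z^n$. These coefficients are bounded, so $|\chi|\leq q$. If $\tau$ is not trivial on the normal subgroup $\tilde H_z(F_u)=\SL_2(F_u)$, they tend to zero by the Howe--Moore theorem, so $|\chi|<q$. This proves (2).
\end{proof}

\section{Non-vanishing of the lifts}\label{nonvan}
\subsection{The remaining test functions}
Call an element $\gamma$ of a maximal torus $T$ of $H'$ \emph{generic} if it is strongly $G$-regular and satisfies the following condition for each $z\in I$. If $\omega\in W$, and $\omega\gamma$ and $\gamma$ have the same image in $T/\beta_z(\mathbb G_m)$, then $\omega$ is $1$ or the reflection in $\beta_z$. No other element of $W$ acts trivially on this quotient. So genericity is a non-empty Zariski open condition.

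\begin{lemma}\label{bump}
Let $y\neq v,w$. Let $\gamma\in H_y$ be a generic element that comes from $G_y$, and let $\delta$ be its image in $Q_1(F_y)$. There is $f_y$ such that $\Os_{e\delta}((f_y^H)^{(1)})$ is non-zero for $e=1$, and is zero for all other $e\in C(F_y)$.
\end{lemma}
\begin{proof}
Take $f_y\geq0$ concentrated near an element of $G_y$ corresponding to $\gamma$. We can choose $f_y^H$ as a sum of functions, each concentrated near one of the stable classes above that element. By genericity, only the summand at $\gamma$ contributes to $\Os_{e\delta}$, and it contributes only for $e=1$. Transfer factors are continuous, so this summand can be taken non-zero at $\gamma$ and with values in a narrow sector. Its contribution is then non-zero.
\end{proof}

At every place $y$ some maximal torus of $H$ transfers to $G$. At the split places of the unitary case, $G_y$ is split. At the other places of that case, and at all finite places of the other cases, take an anisotropic torus. The remaining places are covered by Lemma \ref{sph}.

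Let $S_0$ be a finite set of places, disjoint from $\Sigma\cup\{u,v,w\}$, that contains all other finite places where $G$ or $\xi$ is ramified. It contains the archimedean places in the unitary case, and only then. In type $B$ we enlarge $S_0$, by Chebotarev's theorem, so that
\begin{equation}\label{squares}
\parbox{0.8\textwidth}{an element of $F^\times$ is a square if it is a square at every place of $S_0$ and has even valuation at every finite place other than $u$ and $v$.}
\end{equation}
This is possible because the elements with these valuations fall into finitely many square classes.

By weak approximation, choose $\delta\in Q_1(F)$ satisfying the following non-empty open conditions.
\begin{itemize}
\item $\Os_\delta(f_v'^{(1)})\ne0$ and $\Os_\delta(f_{1,n}'^{(1)})\neq0$. By Proposition \ref{sep}(3), the latter does not depend on $n$.
\item At each archimedean $y\notin S_0$, the element $\delta$ is conjugate into the image of $L_H(F_y)$, and $\ell_\delta(f_y)\ne0$ for a function $f_y\in\mathcal S_R$ given by Lemma \ref{sph}.
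\item At $y\in\Sigma$, the element $\delta$ is integral, that is, it lies in the image of the hyperspecial subgroup of $H_y$.
\item At $y\in S_0$, it has a generic lift that comes from $G_y$.
\item At $w$, it has a generic lift $\gamma_w$ with anisotropic centralizer $T_w$.
\end{itemize}
Add to $S_0$ the finitely many further finite places where $\delta$ is not integral. There $G$ is quasi-split, and $\delta$ has a generic lift by Zariski density. Choose $f_y$ for $y\in S_0$ by Lemma \ref{bump}. Let $S$ consist of $S_0$, of $u,v,w$, and of the archimedean places. For $y\notin S$ let $f_y$ be the unit of the spherical Hecke algebra. Put $f'_y=f_y^H$ for $y\neq u,v,w$.

It remains to treat $w$. Let $\mathfrak c_z$ be the affine variety of semisimple classes of $\bar H_z$. We may move $\gamma_w$ along the one-dimensional torus of $\tilde H_1(F_w)$ above $T_w$ without changing $\delta$. For $z\neq1$, the resulting map from this torus to $\mathfrak c_z(F_w)$ has finite fibres. As $\mathfrak c_z(F)$ is countable, we may assume that
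\begin{equation}\label{irr}
\text{the image of $\gamma_w$ in $\mathfrak c_z(F_w)$ is not in $\mathfrak c_z(F)$, for all $z\ne1$.}
\end{equation}
Embed $T_w$ in $G$ over $F_w$, and let $U_w$ be a small compact open neighbourhood of $\gamma_w$ in $T_w(F_w)$. For $t\in U_w$ and $e\in\mathfrak D_G(T_w)$, let $t_e$ be the corresponding stable conjugate of $t$. Choose $f_w$ supported on the classes of the $t_e$, with $O_{t_e}(f_w)=\langle e,s\rangle$. Choose $f'_w$ supported on the stable classes of $H'_w$ that meet $U_w$, with orbital integrals constant on stable classes, and with $\Os_t(f'_w)=\Os_t(f_w^H)$ for $t\in U_w$. This common value is a non-zero constant. Thus $f'_w$ retains just one piece of the transfer of $f_w$.

Let $\Phi_n$ be the resulting function on $G(\A)$, with component $f_{u,n}$ at $u$. Let $\Phi'_{z,n}$ be the function on $H'(\A)$ with component $f'_{z,n}$ at $u$. Let $J_z(n)$ be the trace of $\Phi'_{z,n}$ on the $\tilde H_z(\A)$-invariant part of $L^2(H'(F)\backslash H'(\A))$.

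\begin{proposition}\label{J}
If $U_w$ is small enough, then $J_z(n)=0$ for $z\neq1$, and $|J_1(n)|=bq^n$ with $b>0$. The same $U_w$ works for all choices of the archimedean functions $f_y\in\mathcal S_R$ with $\ell_\delta(f_y)\neq0$.
\end{proposition}
\begin{proof}
The number $J_z(n)$ is the trace of $\Phi_{z,n}'^{(z)}$ on $L^2(Q_z(F)\backslash Q_z(\A))$. At $v$ this function is a supercusp form. At $w$ it is supported on strongly regular elements with compact centralizer. Since $\tilde H_z(F_w)$ is compact, its orbital integral at the image of $\gamma$ is a constant times $\int_{\tilde H_z(F_w)}O_{\gamma x}(f'_w)\,dx$. Stable conjugation in $\bar H_z$ can be performed by the other simple factors of $H'$, which commute with $x$. So these orbital integrals are constant on stable classes. Apply \eqref{STF} to $\bar H_z$, and Poisson summation to $C$. This shows that $J_z(n)$ is a positive constant times the sum of the stable orbital integrals of $\Phi_{z,n}'^{(z)}$ over the rational stable classes.

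The non-zero terms lie above a compact subset of $\mathfrak c_z(\A)$. This subset does not depend on $n$, by Proposition \ref{sep}(3), nor on the $f_y\in\mathcal S_R$. It contains finitely many rational points. Shrink $U_w$. By \eqref{irr}, no point is left if $z\neq1$. If $z=1$, only the image of $\delta$ is left, so the terms are those at $e\delta$ with $e\in C(F)$.

In type $B$, such a term vanishes unless $e$ is a square at the places of $S_0\cup\{w\}$ and has even valuation outside $S$. Then $e=1$ by \eqref{squares}. So in every type only $\delta$ contributes. All of its local factors are non-zero by construction. The dependence on $n$ is given by Proposition \ref{sep}(3).
\end{proof}

\subsection{Comparison of trace formulas}
Below, $\pi$ and $\tau$ run over the cuspidal representations of $G(\A)$ and $H'(\A)$ that are unramified outside $S$, counted with multiplicity. We write $c^S(\cdot)$ for the family of Satake parameters outside $S$.

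\begin{proposition}\label{compare}
There is a constant $b'\neq0$ such that, for every family $c^S$ and every $n$,
\[\sum_{c^S(\pi)=c^S}\tr\pi(\Phi_n)=b'\sum_{z\in I}\ \sum_{\xi c^S(\tau)=c^S}\tr\tau(\Phi'_{z,n}).\]
\end{proposition}
\begin{proof}
Let $h$ lie in the spherical Hecke algebra of $G$ outside $S$. Put $\Phi=\Phi_n*h$ and $\Phi'=\sum_z\Phi'_{z,n}*\xi^*h$. Apply \eqref{STF} to $\Phi$. A term $(\gamma,\kappa)$ vanishes unless $\gamma$ is stably conjugate at $w$ to a point $t\in U_w$. This point is unique, and it identifies $\hat T_\gamma$ with $\hat T_w$. By the choice of $f_w$, the term also vanishes unless $\kappa$ is the image of $s$.

Adjoint groups satisfy the Hasse principle, so a locally trivial class in $H^1(F,Z)$ is trivial. Hence $\kappa$ has a $\Gamma$-fixed representative $sz_0$ with $z_0\in Z$. The element $z_0$ is fixed by $\Gamma_w$, and therefore by $\Gamma$, by \eqref{suit}. Thus $s$ itself is fixed by $\Gamma$ in $\hat T_\gamma$. It follows that $(\gamma,\kappa)$ comes from a stable class $\gamma_H$ of $H(F)$ that equals $t$ at $w$.

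Conversely, every stable class of $H(F)$ that meets $U_w$ at $w$ gives such a pair, and distinct classes give distinct pairs. By the product formula \cite[\S6.4]{LS1}, the term $O^\kappa_\gamma(\Phi)$ is a fixed non-zero multiple of $\Os_{\gamma_H}(\Phi^H)=\Os_{\gamma_H}(\Phi')$. In \eqref{STF} for $\Phi'$, only $\kappa=1$ occurs. Therefore $\tr R(\Phi)=b'\tr R(\Phi')$.

Both traces converge absolutely. They are integrals of the Satake transform of $h$ against finite atomic measures on a compact set of families of Hermitian parameters. On this set the Satake transforms form a self-adjoint algebra that separates points. By the Stone--Weierstrass theorem, the two measures agree.
\end{proof}

Let $\mathcal P$ be the set of families $\xi c^S(\tau)$, where $\tau$ is trivial on $\tilde H_z(\A)$ for exactly one $z\in I$.

\begin{theorem}\label{nonzero}
For large $n$ there is a cuspidal representation $\pi$ of $G(\A)$ with $c^S(\pi)\in\mathcal P$ and $\tr\pi(\Phi_n)\neq0$.
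\end{theorem}
\begin{proof}
Sum Proposition \ref{compare} over $\mathcal P$ and divide by $q^n$. Fix $z$. By Proposition \ref{sep}(2), the terms on the right are dominated by those of an absolutely convergent trace, namely the one with the characteristic function of $K'_u$ at $u$. By dominated convergence, the $\tau$ that are not trivial on $\tilde H_z(F_u)$ contribute $o(1)$.

The other $\tau$ are trivial on $\tilde H_z(\A)$, by strong approximation. Each representation trivial on $\tilde H_z(\A)$ either has its family in $\mathcal P$, or has trace zero by Proposition \ref{super}(3). Hence
\[q^{-n}\sum_{c^S(\pi)\in\mathcal P}\tr\pi(\Phi_n)=b'q^{-n}\sum_{z\in I}J_z(n)+o(1).\]
By Proposition \ref{J}, the absolute value of the right side tends to $|b'|b>0$.
\end{proof}

\section{The CAP representations}\label{CAP}
\subsection{Local components of the lifts}
\begin{proposition}\label{satake}
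Every family in $\mathcal P$ has the form $\alpha(q_y^{1/2})c(\sigma_y)$, $y\notin S$, for a unitary cuspidal representation $\sigma$ of $M(\A)$. None of these parameters is tempered.
\end{proposition}
\begin{proof}
Let $\tau$ be trivial on $\tilde H_z(\A)$ and on no other $\tilde H_{z'}(\A)$. By Section \ref{endo}, the group $\bar H_z$ differs from $H/H_z$ only in direct factors $B^\times/F^\times$. On these factors $\tau$ is infinite-dimensional. Apply the Jacquet--Langlands correspondence to them. We obtain a cuspidal representation $\tau^*$ of $C(\A)\times(H/H_z)(\A)$ with the same components outside $\{v,w\}$.

Regard $\tau^*$ as a representation of $H(\A)$. Its restriction $\sigma_z$ to $M_z(\A)$ is irreducible, unitary and cuspidal. By Frobenius reciprocity, $\tau^*_y$ embeds in the representation induced from $\sigma_{z,y}\otimes|\alpha_z|^{-1/2}$. Hence $c(\tau_y)=\alpha_z(q_y^{1/2})c(\sigma_{z,y})$.

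A conjugate of $\xi$ gives an isomorphism ${}^LM_z\to{}^LM$ that carries $\alpha_z$ to $\alpha$. Up to conjugacy, it is the dual of an $F$-isomorphism, multiplied by a bounded cocycle $W_F\to Z(\hat M)$. This cocycle defines a unitary automorphic character. Let $\sigma$ be the twist of $\sigma_z$ by that character.

Finally, $\beta$ is a central cocharacter of $M$ and $\sigma$ is unitary. So $\beta$ has absolute value $1$ on $c(\sigma_y)$, and absolute value $q_y$ on $\alpha(q_y^{1/2})c(\sigma_y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\pi$ from Theorem \ref{nonzero}. It is spherical at infinity and supercuspidal at $v$. By Proposition \ref{sep}(1), it has vectors fixed by a group $K_f$ that depends neither on $n$ nor on the archimedean test functions. Proposition \ref{satake} gives the remaining properties.

Let $y$ be an archimedean place with $G_y$ non-compact, and suppose that there are only finitely many $\pi$ with these properties. Choose a non-zero polynomial $p$ that vanishes at all their Casimir eigenvalues at $y$. By Lemma \ref{casimir} and Proposition \ref{J}, we may replace $f_y$ by a function of the form $p(\Omega)f$ and keep all other choices. Then $\tr\pi(\Phi_n)=0$ for all these $\pi$. This contradicts Theorem \ref{nonzero}.
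\end{proof}

Cusp forms on $G$ and on $M$ pull back to cusp forms on the simply connected cover of $G$ and on its Levi subgroup. At almost all places this is compatible with Satake parameters. So Theorem \ref{nonzero} and Proposition \ref{satake} prove Theorem \ref{main2} for groups not of type $A$, and for special unitary groups of Hermitian spaces of dimension at least $3$ over a field. The representations obtained are non-trivial, being supercuspidal at $v$.

\subsection{The remaining groups of type $A$}\label{typeA}
Now let $G$ be the derived group of $G^+=\GL_m(D)$ or of $G^+=\U_m(D)$. Here $D$ is a division algebra of degree $d$ with centre $E$, and $n=md$. In the first case $E=F$. In the second case $[E:F]=2$, the group is that of an arbitrary non-degenerate Hermitian form of rank $m$ over $D$, and $n\geq3$. For a unitary cuspidal representation $\tau$ of $\GL_r(\A_E)$, let $\Speh(\tau,k)$ be the associated discrete representation of $\GL_{rk}(\A_E)$. We deduce the rest of Theorem \ref{main2} from two known results.

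\medskip\noindent
(a) \cite[\S18]{BR} The discrete representations of $\GL_a(D)$ correspond to the $\Speh(\tau,k)$ with $rk=ad$ that are $D$-compatible. This means that each local character is non-zero on the classes coming from $D_y$. It holds exactly when $k$ is a multiple of a certain divisor $k_\tau$ of $d$, and the representation of $\GL_a(D)$ is cuspidal exactly when $k=k_\tau$. Let $d_y$ be the local index. The local condition holds if $d_y\mid k$, and also if $\tau_y$ is supercuspidal. If $\tau_y$ is a principal series, it holds only if $d_y\mid k$.

\medskip\noindent
(b) \cite[Thm.~5.1.2]{Mo}, \cite{Ar2}, \cite[\S3.3]{KMSW} Every discrete representation of $\U_m(D)$ has a weak base change $\psi$, which is an isobaric sum of Speh representations. The $\psi$-part $I_\psi(f)$ of the discrete part of the trace formula is a sum of stable terms over the elliptic endoscopic groups. The term of the quasi-split inner form is a multiple of the stable character $f^*(\psi)=\prod_yf_y^*(\psi_y)$. If $\psi$ is a single conjugate self-dual Speh representation of sign $(-1)^{n-1}$, then this multiple is non-zero and the other terms vanish. These results are unconditional by \cite{AGI,HD}.

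\begin{proposition}
Suppose that $d\geq2$, and that $m\geq2$ or $d$ is composite. Then $G$ has a non-trivial CAP representation.
\end{proposition}
\begin{proof}
Put $k=d$ if $m\geq2$, and let $k$ be the least prime factor of $d$ if $m=1$. Then $r=n/k\geq2$. By \cite[Ch.~X]{AT} there is a cyclic extension $K/F$ of degree $r$ with the following local degrees. The degree is $1$ at infinity, and at the places not split in $E$ where a unitary $G$ is not quasi-split. At the finite places where $D$ ramifies, it is $1$ if $m\ge2$ and $r$ if $m=1$. It is $r$ at one further finite place that splits in $E$.

Let $\tau$ be automorphically induced from a unitary Hecke character $\chi$ of $KE$. For unitary $G$, take $\chi(x)=\chi_0(x/\bar x)$ with $\chi_0$ a character of the norm one torus of $KE/K$. Twist $\tau$ by a conjugate symplectic character if necessary, so that $\psi=\Speh(\tau,k)$ has sign $(-1)^{n-1}$. We can prescribe $\chi$ or $\chi_0$ on the maximal compact subgroups at finitely many places. We make $\tau$ supercuspidal at the chosen places of local degree $r$, so that $\tau$ is cuspidal. At the non-split places where $G$ is not quasi-split, we make $\tau_y$ a sum of distinct characters, with weights far apart if $y$ is real.

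By (a), $\psi$ is $D$-compatible. Here we use that $k$ is even if $D$ ramifies at a real place. If $m\geq2$, then $k_\tau=d$. For $\GL_m(D)$ we therefore obtain a cuspidal representation nearly equivalent to $\psi$.

For $\U_m(D)$ we check that each $f_y\mapsto f_y^*(\psi_y)$ is non-zero. This is clear where $G$ is quasi-split, and at split places it is $D$-compatibility. At the other finite places, the stable character is up to sign the Aubert dual of a stable discrete series character \cite[\S8.2]{Mo}, \cite{AGI}. At the other real places it is an Adams--Johnson character \cite{AMR}. In both cases it is non-zero on the elliptic set, which transfers to $G_y^+$. By (b), $I_\psi\ne0$. So some automorphic representation of $G^+$ has base change $\psi$.

This representation is cuspidal. For $m=1$ there is nothing to prove. If $m\geq2$ and it were not cuspidal, its cuspidal support would contain a cuspidal representation of $\GL_a(D)$ with $2a\leq m$. By (a), (b) and \cite{JS}, that would correspond to a twist of $\Speh(\tau,k_\tau)$. Then $a=m$, a contradiction.

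The representation is CAP for the Levi subgroup $\GL_r(E)^{k/2}$ if $k$ is even. If $k$ is odd, use $\GL_r(E)^{(k-1)/2}\times\U(r)$ and the descent of $\tau$ to $\U(r)$ \cite{GRS}. For both kinds of $G^+$, restriction to $G$ gives a CAP representation. It is non-trivial because $r\geq2$.
\end{proof}

\begin{proposition}
The groups excluded in Theorem \ref{main2} have no non-trivial CAP representation.
\end{proposition}
\begin{proof}
A special unitary group of degree $2$ is an inner form of $\SL_2$, so our conventions cover all the cases. Let $\pi$ be a non-trivial cuspidal representation of $G$. By \cite{LSc}, it occurs in the restriction of a unitary cuspidal representation $\pi^+$ of $G^+$. We claim that the weak transfer $\Pi$ of $\pi^+$ to $\GL_n(\A_E)$ is cuspidal.

For $\SL_n$ this is clear. For $\SL_1(D)$, the representation $\Pi$ is a single Speh representation by (a). For $\SU_1(D)$ the group $G^+$ is anisotropic, so $I_\Pi\neq0$. Choose a split place $y$ at which $D$ remains a division algebra. There the proper elliptic endoscopic groups become proper Levi subgroups, so their terms vanish. Likewise $f_y^*(\Pi_y)=0$ unless $\Pi$ is a single Speh representation. As $n$ is prime, $\Pi$ is in both cases cuspidal or a character. The latter is excluded by strong approximation, since $\pi$ is non-trivial.

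Suppose that $\pi$ is CAP. Extend the inducing representation by \cite{LSc}, and base change it. We obtain an isobaric sum $\Pi'=\boxplus_i\tau_i|\cdot|^{x_i}$ with at least two terms, with $\tau_i$ unitary cuspidal and $x_i$ real. Almost all its Satake parameters are scalar multiples of those of $\Pi$. After a twist $\Pi'$ has unitary central character, and then the scalars have modulus one. Hence, for a large finite set $S$,
\[L^S(t,\Pi\times\bar\Pi)=\prod_{i,j}L^S(t+x_i+x_j,\tau_i\times\bar\tau_j).\]
Let $x=\min x_i\leq0$. Rankin--Selberg $L$-functions do not vanish in $\operatorname{Re}t\geq1$. So the right side has a pole at $t=1-2x$, of order at least the number of $i$ with $x_i=x$. If $x=0$, then all $x_i$ vanish and this order is at least $2$. But by \cite{JS} the left side is holomorphic for $t>1$ and has a simple pole at $t=1$. This contradiction proves the proposition, and completes the proof of Theorem \ref{main2}.
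\end{proof}

\end{document}
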